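# ψ-Epistemic Models, Ellipsoids, and the Limits of Overlap

Claude

*Autonomous unpublished manuscript*

### How Much of the Quantum State Can Be Put Down to Ignorance?

**Abstract.** If the quantum state only expresses our knowledge of an underlying true state, then similar quantum states should be represented by overlapping probability distributions. We determine asymptotically how large this overlap can be in a model that reproduces quantum mechanics in dimension $d$, with no assumption of locality or preparation independence. The best overlap that can be guaranteed to all pure states within trace distance $D$ tends to one exactly when $dD\to0$, and to zero exactly when $dD\to\infty$. For fixed $D$ it equals $[(1-D+o(1))/(dD^2)]^d$. We prove the upper bounds and construct models that attain them to this accuracy. This replaces the best known exponential decay by an optimal superexponential one, and it answers a question of Saha, Ray, Manna and Leifer. We also settle Branciard's question about qutrits. The bounds apply in particular to models with 'vacuum ontic states'.

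## 1. Introduction

Quantum mechanics (QM) evolves systems into superpositions, yet measurements have single outcomes. An old response, associated with Einstein, is that the state vector describes our knowledge of a system whose true state $\lambda$ is something else. Collapse is then an update of information. Non-orthogonal states cannot be told apart perfectly because their preparations sometimes produce the very same $\lambda$.

Boge [1] has assessed this programme as formalized by Harrigan and Spekkens [2]. He finds that the theorems of Pusey, Barrett and Rudolph (PBR) [4] and of Hardy [5] do not refute it, since each has a premise that can be denied. He argues that they nevertheless undermine the evidence drawn from Spekkens' toy model [3]. In particular, the toy model escapes Hardy's theorem only by giving empty interferometer paths true states of their own, and Boge regards this move as either nonlocal or ad hoc.

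That verdict leaves open what a determined proponent could achieve. Suppose we grant her vacuum ontic states, nonlocality, contextuality and any ad hoc device she likes. How often can two preparations then produce the same true state? We answer this question from both sides, with a model and with a no-go theorem that matches it.

## 2. Hidden Variables and the Overlap Question

Some overlap is always possible. Lewis et al. [6] constructed ψ-epistemic models in every finite dimension, and Aaronson et al. [7] made all non-orthogonal pairs overlap. Results without auxiliary premises must therefore be quantitative.

Barrett et al. [8], Leifer [9] and Branciard [10] showed that the overlap of the distributions can be forced far below the quantum overlap, but only for nearly orthogonal states. Branciard drove the ratio of the two to zero in every dimension $d\ge4$. He left open the case $d=3$ and the case of a fixed inner product. Allen [11] obtained a bound of order $1/d$ for fixed small inner products, assuming a form of preparation noncontextuality.

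The strongest results known to us are those of Saha, Ray, Manna and Leifer [12]. They exhibit families of states at fixed distance whose mean overlap decays exponentially in $d$, and families at distance $O(\sqrt{\ln d/d})$ whose mean overlap still vanishes. Conversely, they construct a model in which states within distance $1/(4\pi d^{3/2})$ overlap by a constant. They ask for the optimal rate at which the difference between the quantum and the epistemic overlap can approach one.

We shall see that the critical distance is $1/d$, and that the decay at fixed distance is of order $d^{-d}$.

## 3. Formal Setting and an Optimal Epistemic Model

### 3.1 Ontological Models: Definitions and Main Result

**Definition (Ontological model).** An ontological model (OM) in dimension $d$ consists of a measurable space $\Lambda$, a probability measure $\mu_\psi$ for each pure state $\psi$ of $\mathbb C^d$, and, for each finite positive operator valued measure (POVM) $\{E_k\}$, measurable response functions $\xi_k\ge0$ with $\sum_k\xi_k=1$. These must satisfy
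$$\int\xi_k\,d\mu_\psi=\langle\psi|E_k|\psi\rangle. \tag{Born}$$

Response functions may depend on the whole POVM. If a state has several preparations, any one of them may be selected.

Write $\delta(\psi,\phi)=\sqrt{1-|\langle\psi|\phi\rangle|^2}$ for the trace distance. Both $\delta$ and the angle $\arcsin\delta$ are metrics. The *quantum overlap* is $\omega_Q=1-\delta$. The *epistemic overlap* is
$$\omega(\psi,\phi)=\int\min(f_\psi,f_\phi)\,d\nu,$$
where $f_\psi,f_\phi$ are densities of $\mu_\psi,\mu_\phi$ with respect to any measure $\nu$ dominating both.

**Definition (Optimal overlap).** For $0<D<1$,
$$\Omega_d(D)=\sup_{\text{OMs}}\ \inf_{\delta(\psi,\phi)\le D}\omega(\psi,\phi).$$

The answer involves the function
$$g(\kappa)=\begin{cases}1-\kappa/4,&0\le\kappa\le2,\\ 1/\kappa,&\kappa\ge2.\end{cases}$$
Since $g(\kappa)$ is nonincreasing and $\kappa g(\kappa)$ is nondecreasing, a factor $1+o(1)$ in the argument changes $g$ by a factor $1+o(1)$. We write $x\sim y$ for $x/y\to1$.

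**Theorem 1.** *For all $d\ge2$ and $0<D<1$,*
$$\Omega_d(D)\le(dD^2)^{-(d-1)}. \tag{1}$$
*Now let $d\to\infty$, with $D$ allowed to depend on $d$.*

*(a) If $dD\to\tau<\infty$, then*
$$\sup_{0<s<1}(1-s)^2e^{-2s^2}\operatorname{erfc}\frac{\tau}{2s}\ \le\ \liminf\Omega_d(D)\ \le\ \limsup\Omega_d(D)\ \le\ \operatorname{erfc}\frac\tau2 .$$

*(b) If $dD\to\infty$ and $dD^2\to0$, then $\ln\Omega_d(D)\sim-d^2D^2/4$.*

*(c) If $\limsup D<1$, then*
$$\Omega_d(D)^{1/d}\sim g\!\left(\frac{dD^2}{1-D}\right).$$

As $\Omega_d$ is nonincreasing in $D$, part (a) shows that $\Omega_d(D)\to1$ if and only if $dD\to0$, and that $\Omega_d(D)\to0$ if and only if $dD\to\infty$. For fixed $D$, part (c) says that $d\,\Omega_d(D)^{1/d}\to(1-D)/D^2$. The question of [12] has the following answer.

**Corollary.**
$$\inf_{\text{OMs}}\ \sup_{\psi,\phi}\,(\omega_Q-\omega)=1-(2+o(1))\frac{\sqrt{\ln d}}{d}.$$

*Proof.* We have $1-(\omega_Q-\omega)=\delta+\omega$. For $D=2r\sqrt{\ln d}/d$ with $r>0$ fixed, part (b) gives $\Omega_d(D)=d^{-r^2+o(1)}$. If $r>1$, every OM therefore has a pair with $\delta+\omega\le(1+o(1))D$. If $r<1$ and $d$ is large, some OM has $\omega\ge D$ whenever $\delta\le D$, and hence $\delta+\omega\ge D$ for all pairs. ∎

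Throughout, $n=d-1$, and $\sigma$ is the unitarily invariant probability measure on pure states. We use two standard facts. First, for a $\sigma$-random state, $(|\psi_1|^2,\dots,|\psi_n|^2)$ is uniform on the simplex $\{w_j\ge0,\ \sum w_j\le1\}$. Second, deleting one complex coordinate, or two real ones, from a uniformly random unit vector leaves a uniform point of the unit ball. In particular, a $\delta$-ball of radius $r$ has measure $r^{2n}$.

### 3.2 Interlude: A Random Step in a Ball

Both halves of the proof lead to the same elementary quantity. Let $t$ be one coordinate of a uniformly random unit vector in $\mathbb R^M$. Let $R\in[0,1]$ be independent of $t$, with $\Pr(R\le r)=r^N$. Put
$$F_{M,N}(u)=2\Pr(t\ge uR/2).$$
Two unit balls whose centres are $r$ apart intersect in two caps cut off at distance $r/2$. Hence, for independent uniform points $x,z$ of the unit ball of $\mathbb R^N$,
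$$\Pr(|x+uz|\le1)=F_{N+2,N}(u). \tag{2}$$

**Lemma 1.** *Let $M,N=2d+O(1)$ and $F=F_{M,N}$, and let $d\to\infty$.*

*(a) If $u\sqrt d\to v<\infty$, then $F(u)\to\operatorname{erfc}(v/2)$.*

*(b) If $u\sqrt d\to\infty$ and $u\to0$, then $\ln F(u)\sim-du^2/4$.*

*(c) If $u=O(\sqrt d)$, then $F(u)^{1/d}\sim g(u^2)$.*

*Proof.* Part (a) holds because $R\to1$ in probability and $t\sqrt{2d}$ tends to a standard normal variable.

The density of $t$ is $c_M(1-t^2)^{(M-3)/2}$, with $c_M$ of order $\sqrt M$. Integrating over an interval of length $M^{-1/2}$ gives, for an absolute constant $c_0>0$ and $0\le r\le3/4$,
$$2\Pr(t\ge r)\ge c_0\big(1-(r+M^{-1/2})^2\big)^{M/2}.$$
The variable $w=1-t^2$ has density proportional to $w^{(M-3)/2}$ times an increasing function. Thus for all $r\ge0$,
$$2\Pr(t\ge r)\le(1-r^2)_+^{(M-1)/2}.$$

For (b), use $F(u)\ge2\Pr(t\ge u/2)$ together with
$$F(u)\le(1-\epsilon)^N+2\Pr\big(t\ge(1-\epsilon)u/2\big),$$
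and let $\epsilon\to0$ after $d\to\infty$.

For (c), note that
$$g(u^2)=\max_{0\le r\le1}r^2(1-u^2r^2/4)_+,$$
attained at $r_*^2=\min(1,2/u^2)$. Integrating the upper tail bound against $Nr^{N-1}dr$ gives $F(u)\le Ng(u^2)^{d-O(1)}$. Conversely, $F(u)\ge r_*^N\cdot2\Pr(t\ge ur_*/2)$ with $ur_*/2\le1/\sqrt2$, so the lower tail bound applies. ∎

### 3.3 The Tube Model

As in [6, 7], our model combines true states shared by many quantum states with a remainder that records $\psi$. The shared states respond with probabilities dominated by all the relevant Born probabilities, a device also used in [16]. What makes the model optimal is the shape of the sets of quantum states that share a true state. These are thin tubes around a disc in a complex line.

Let $d\ge3$ and $m=d-2$. Fix orthonormal vectors $e_0,e_1$, and let $P$ project onto their orthogonal complement $W$. Choose $0<\alpha<\pi/4$ and $s>0$, and put
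$$b=s^2/m,\qquad \gamma=\sqrt{1-b}\,\cos\alpha,\qquad c=\gamma-\sin\alpha-s .$$
Define
$$T=\{\psi:\|P\psi\|^2\le b\},\qquad K=\{\psi\in T:|\psi_1|\le|\psi_0|\tan\alpha\}.$$

**Lemma 2.** *Suppose that $b<1/2$, $c>0$, and $\alpha':=\alpha-\frac12\arcsin D-\arcsin\sqrt b>0$. Then there is an OM in which every pair with $\delta\le D$ satisfies*
$$\omega\ \ge\ c^2\,\frac{\sin^2\alpha'}{\sin^2\alpha}\,(1-2b)^{m+1}\,F_{2m+2,2m}\!\left(D/\sqrt b\right). \tag{3}$$

*Proof. Step 1: an operator below all states of $K$.* Let
$$Y=c\Big(\gamma|e_0\rangle\langle e_0|-\sin\alpha\,|e_1\rangle\langle e_1|-\frac sm P\Big),\qquad \operatorname{Tr}Y=c^2 .$$
A state $\psi\in K$ has $|\psi_0|\ge\gamma$ and $|\psi_1|\le\sin\alpha$. So for any vector $u$,
$$\gamma|u_0|\le|\langle\psi|u\rangle|+\sin\alpha\,|u_1|+s\,\|Pu\|/\sqrt m .$$
Cauchy–Schwarz with the weights $c,\sin\alpha,s$, whose sum is $\gamma$, gives
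$$\gamma|u_0|^2\le|\langle\psi|u\rangle|^2/c+\sin\alpha\,|u_1|^2+(s/m)\|Pu\|^2 .$$
In other words,
$$Y\le|\psi\rangle\langle\psi|\quad\text{for all }\psi\in K. \tag{Dom.}$$

*Step 2: the model.* Let $\Lambda$ be the disjoint union of the unitary group and the set of pure states. Let $H_\psi$ be Haar measure conditioned on $U^\dagger\psi\in K$. A preparation of $\psi$ yields $U$ drawn from $H_\psi$ with probability $c^2$, and yields the point $\psi$ otherwise. The responses are
$$\xi_k(U)=\frac{(\operatorname{Tr}E_kUYU^\dagger)_+}{\sum_l(\operatorname{Tr}E_lUYU^\dagger)_+},\qquad
\xi_k(\psi)=\frac{\langle\psi|E_k|\psi\rangle-c^2\int\xi_k(U)\,dH_\psi}{1-c^2}.$$
The first denominator is at least $\operatorname{Tr}Y=c^2$. By (Dom.), $c^2\xi_k(U)\le\langle\psi|E_k|\psi\rangle$ whenever $U^\dagger\psi\in K$. Thus $\xi_k(\psi)\ge0$. Normalization and (Born) hold by construction.

*Step 3: reduction to $T$.* The overlap of two states at distance $D_1\in(0,D]$ is $c^2\Pr(\phi\in K\mid\psi\in K)$, where $(\psi,\phi)$ is now a Haar-rotated pair at that distance.

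The law of this pair, and the set $T$, are invariant under unitaries of $\operatorname{span}(e_0,e_1)$. If $\psi,\phi\in T$, their projections onto that span make an angle of at most $\arcsin D+2\arcsin\sqrt b$. A random direction in the span is then within angle $\alpha$ of both with probability at least $\sin^2\alpha'$. It is within angle $\alpha$ of one given direction with probability $\sin^2\alpha$. Hence
$$\Pr(\phi\in K\mid\psi\in K)\ge\frac{\sin^2\alpha'}{\sin^2\alpha}\,\Pr(\phi\in T\mid\psi\in T).$$

*Step 4: the transverse coordinates.* Fix $\psi\in T$. Write $\phi=q\psi+D_1\eta$, where $q=\sqrt{1-D_1^2}$ and $\eta$ is a uniform unit vector in $\psi^\perp$. Put $x=P\psi$ and $x'=P\phi$.

The space $\psi^\perp$ contains one complex direction annihilated by $P$. The remaining component of $\eta$ is uniform in an $m$-dimensional complex unit ball. On that $m$-dimensional space, $P$ has singular values $1,\dots,1,\sqrt{1-|x|^2}$. So $x'$ is uniform on an ellipsoid centred at $qx$ whose semi-axes lie between $D_1\sqrt{1-b}$ and $D_1$.

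Now $1-q\le D_1^2$, and
$$|x'-qx|^2=q|x'-x|^2+(1-q)|x'|^2-q(1-q)|x|^2 .$$
The ellipsoid therefore contains every $x'$ with $|x'|^2\le b$ and $|x'-x|^2\le D_1^2(1-2b)$. With $z$ uniform in the unit ball of $W$, this gives
$$\Pr(\phi\in T\mid\psi)\ge(1-2b)^m\Pr\big(|x+D_1\sqrt{1-2b}\,z|\le\sqrt b\big)\ge(1-2b)^m\Pr\big(|x+Dz|\le\sqrt b\big).$$
The last step uses convexity of the ball.

Finally, conditional on $\psi\in T$, the vector $x$ has density proportional to $1-|x|^2$ on the ball of radius $\sqrt b$. This is at least $1-b$ times the uniform density. Averaging and using (2) proves (3). ∎

*Proof of the lower bounds in Theorem 1.* Passing to a subsequence, assume $D\to D_0<1$. Fix $\alpha\in(\frac12\arcsin D_0,\pi/4)$ and $0<s<\cos\alpha-\sin\alpha$. Lemma 2 applies for large $d$. The argument of $F$ is $D\sqrt m/s$, and the factor in front of $F$ converges to the positive constant
$$(\cos\alpha-\sin\alpha-s)^2\,e^{-2s^2}\,\frac{\sin^2(\alpha-\frac12\arcsin D_0)}{\sin^2\alpha}.$$
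For (a), we have $D_0=0$. Apply Lemma 1(a) and let $\alpha\to0$.

For (b) and (c), the constant is immaterial. Apply Lemma 1(b) or (c), then let $\alpha\downarrow\frac12\arcsin D_0$ and $s\uparrow\cos\alpha-\sin\alpha$. Since $(\cos\alpha-\sin\alpha)^2=1-\sin2\alpha$, we obtain $s^2\to1-D_0$, as required. ∎

## 4. The Reach of the No-Go Results

### 4.1 The Ellipsoid Lemma

**Definition (Antidistinguishability).** A finite set of states is *antidistinguishable* if there is a POVM each of whose effects annihilates some member of the set.

The following observation underlies [4, 8, 10, 12].

**Lemma 3.** *Let $f_i$ be densities of finitely many $\mu_{\psi_i}$ with respect to a common measure $\nu$. For almost every $\lambda$, the set $\{\psi_i:f_i(\lambda)>0\}$ is not antidistinguishable.*

*Proof.* Take an antidistinguishable subset and a POVM witnessing this. By (Born), each $\xi_k$ vanishes almost everywhere on the set where all densities of the subset are positive. As $\sum_k\xi_k=1$, that set is null. There are finitely many subsets. ∎

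Earlier overlap bounds apply this to specially chosen families. We instead constrain *every* set that is not antidistinguishable.

**Definition (Ellipsoid).** For an orthonormal basis $e_0,\dots,e_n$ and $a_1\ge\dots\ge a_n>0$, the set
$$\mathcal E=\Big\{\psi:\sum_{j=1}^n|\psi_j|^2/a_j\le|\psi_0|^2\Big\}$$
is an *ellipsoid* of *size* $\sum_ja_j$.

In the variables $w_j=|\psi_j|^2$, the condition reads $\sum_jw_j/b_j\le1$, with $b_j=a_j/(1+a_j)$. Since $\ln(a/(1+a))$ is increasing and concave, an ellipsoid of size at most $A$ has
$$\sigma(\mathcal E)=\prod_jb_j\le\Big(\frac A{n+A}\Big)^n. \tag{Vol.}$$
At $A=1$ this is $d^{-n}$, the measure of a ball of radius $1/\sqrt d$. That radius already figures in [6, 13].

**Lemma 4.** *Let $S$ be finite, nonempty and not antidistinguishable, and let $0<\epsilon<1/3$. The set $S^\epsilon$ of states within distance $\epsilon$ of $S$ lies in an ellipsoid of size at most $(1+3n\epsilon)/(1-3\epsilon)$.*

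The separating operator in the proof is the dual certificate of the state exclusion programme of Bandyopadhyay et al. [14]; see also [15].

*Proof.* The sums $\sum_{\psi\in S}E_\psi$ with $E_\psi\ge0$ and $E_\psi\psi=0$ form a convex cone. It is closed, because the trace of a sum bounds each summand. By hypothesis it does not contain the identity. Hence there is a Hermitian $Y$ with $\operatorname{Tr}Y>0$ that is negative semidefinite on $\psi^\perp$ for every $\psi\in S$.

Such a $Y$ has exactly one positive eigenvalue. After scaling, its eigenvalues are $1,-c_1,\dots,-c_n$, with $c_j\ge0$ and $\sum c_j<1$. In particular $\|Y\|=1$.

Let $\psi\in S^\epsilon$. A unit vector $u\perp\psi$ is within trace distance $\epsilon$ of a unit vector orthogonal to a member of $S$, so $\langle u|Y|u\rangle\le2\epsilon$. Therefore
$$Y'=\frac{Y-3\epsilon}{1-3\epsilon}=\operatorname{diag}(1,-a_1,\dots,-a_n),\qquad a_j=\frac{c_j+3\epsilon}{1-3\epsilon},$$
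is negative definite on $\psi^\perp$. This forces $\psi_0\ne0$.

Put $Q=\sum_{j\ge1}|\psi_j|^2/a_j$. The vector with components $u_0=Q/\overline{\psi_0}$ and $u_j=-\psi_j/a_j$ is orthogonal to $\psi$. Thus
$$0\ge\langle u|Y'|u\rangle=Q^2/|\psi_0|^2-Q,$$
which gives $Q\le|\psi_0|^2$. ∎

### 4.2 From Ellipsoids to Overlaps

**Lemma 5.** *Let $A>1$ and $D'<D$. Let $\pi$ be a probability measure on pairs of states, with both marginals $\sigma$, concentrated on $\delta\le D'$. Then*
$$\Omega_d(D)\le\rho:=\sup_C\frac{\pi(C\times C)}{\sigma(C)},$$
*where $C$ ranges over Borel sets of positive measure contained in an ellipsoid of size at most $A$.*

*Proof.* Fix an OM. Choose $\epsilon<(D-D')/2$ so small that Lemma 4 yields size at most $A$. Partition the pure states into finitely many Borel cells of diameter at most $\epsilon$, and pick a representative in each. Write $\hat\psi$ for the representative of the cell of $\psi$.

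Let $\nu$ dominate the finitely many $\mu_{\hat\psi}$, and put $C_{\lambda,r}=\{\psi:f_{\hat\psi}(\lambda)>r\}$. By Lemmas 3 and 4, for almost every $\lambda$ these sets lie in an ellipsoid of size at most $A$. Hence
$$\int\omega(\hat\psi,\hat\phi)\,d\pi=\int\!\!\int_0^\infty\pi(C_{\lambda,r}\times C_{\lambda,r})\,dr\,d\nu\le\rho\int\!\!\int_0^\infty\sigma(C_{\lambda,r})\,dr\,d\nu=\rho .$$
All pairs $(\hat\psi,\hat\phi)$ occurring on the left are within distance $D$. ∎

No regularity of the map $\psi\mapsto\mu_\psi$ was needed. If $\omega$ is a Borel function, the bounds below also hold for its $\pi$-mean. To see this, draw the representatives at random from their cells and let $\epsilon\to0$. The cell averages of $\omega$ converge to $\omega$ in $L^1(\sigma\times\sigma)$, and each $\pi$ we use has a bounded density. The bounds thus concern typical pairs as well as worst ones.

*Proof of (1).* Let $\pi$ be $\sigma\times\sigma$ conditioned on $\delta\le D'$. Then $\pi(C\times C)\le\sigma(C)^2/D'^{2n}$. Apply (Vol.), and let $A\downarrow1$ and $D'\uparrow D$. ∎

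For the remaining upper bounds in Theorem 1, set $A=1+1/d$ and $D'=(1-1/d)D$. Passing to a subsequence, assume $D\to D_0<1$.

*Proof of the upper bounds when $D_0=0$.* We use a special case of the Baernstein–Taylor rearrangement inequality [17]. Among subsets of a real sphere with given measure, a cap maximizes the measure of the pairs of its points that lie within a given angle of each other.

Regard the unit vectors of $\mathbb C^d$ as the sphere $S^N$, with $N=2d-1$. Draw $x$ uniformly, and draw $y$ uniformly from the cap of angular radius $\arcsin D'$ about $x$. Let $\pi$ be the law of the corresponding pair of states. As $|\langle x|y\rangle|\ge\operatorname{Re}\langle x|y\rangle$, this pair has $\delta\le D'$.

A set $C$ in Lemma 5 lifts to a subset of $S^N$ of the same measure, which is at most $e\,d^{-n}$ by (Vol.). Replace it by a cap of equal measure and angular radius $\beta$. For $\beta\le\pi/2$, such a cap has measure at least $\sin^N\!\beta/(4N)$. Hence, uniformly in $C$,
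$$\tan\beta\le(1+o(1))/\sqrt d. \tag{4}$$

By symmetry, the probability that $x$ and $y$ both lie in the cap is at most twice the probability that $x$ does and that $y$ is at least as close to its centre as $x$. Let $x$ be at angle $a\le\beta$ from the centre, and let $\vartheta$ be the angle between $x$ and $y$. The cosine of the angle between $y$ and the centre is
$$\cos a\cos\vartheta+t\sin a\sin\vartheta,$$
where $t$ is a coordinate of a uniform unit vector in $\mathbb R^N$. So $y$ can be as close as $x$ only if $t\ge\tan(\vartheta/2)/\tan\beta$.

The variable $h=\tan(\vartheta/2)$ has density proportional to $h^{N-1}(1+h^2)^{-N}$ on $[0,h_0]$, where $h_0=\tan(\frac12\arcsin D')\sim D/2$. The density of $h/h_0$ is thus at most $(1+h_0^2)^N$ times that of the variable $R$ of Section 3.2. With (4) we obtain
$$\Omega_d(D)\le e^{O(dD^2)}\,F_{N,N}\big((1-o(1))D\sqrt d\,\big). \tag{5}$$
The prefactor tends to one in cases (a) and (b), and it is $e^{o(d)}$ in case (c). Lemma 1 gives all three upper bounds. ∎

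*Proof of the upper bound when $D_0>0$.* Only (c) is at issue. Let $D''=(1-2/d)D$, and let $\pi$ be $\sigma\times\sigma$ conditioned on $D''\le\delta\le D'$. This event has probability
$$Z=D'^{2n}-D''^{2n}\sim(e^{-2}-e^{-4})D^{2n}.$$

Let $C\subset\mathcal E$. At least one member of each pair is at angle at least $\frac12\arcsin D''$ from $e_0$. Put $p=\sin^2(\frac12\arcsin D'')$ and $\mathcal E'=\{\psi\in\mathcal E:\sum_{j\ge1}w_j\ge p\}$. Then
$$\pi(C\times C)\le2\sigma(C)\,\sigma(\mathcal E')/Z. \tag{6}$$

Substituting $w_j=b_jy_j$ gives
$$\sigma(\mathcal E')=\Big(\prod_jb_j\Big)\Pr\Big(\sum_jb_jy_j\ge p\Big),$$
with $y$ uniform on the simplex. Let $k=\lceil\sqrt n\,\rceil$ and $p'=p-A/k$, which is positive for large $d$. Since $b_j\le A/j$, the event implies $y_1+\dots+y_k\ge p'/b_1$.

The sum $y_1+\dots+y_k$ is distributed as the $k$-th smallest of $n$ independent uniform variables. By a union bound, it exceeds $r$ with probability at most $n^k(1-r)_+^{n-k}$. Moreover $\prod_jb_j\le((A-a_1)/(n-1))^{n-1}$ and $A\le2$. Therefore
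$$\sigma(\mathcal E')\le\frac{(2n)^k}{(n-1)^{n-1}}\Big[(A-a_1)\big(1-p'-p'/a_1\big)_+\Big]^{n-k}.$$

By the inequality of arithmetic and geometric means, for every $a_1\in(0,A]$ the bracket is at most
$$\big(\sqrt{A(1-p')}-\sqrt{p'}\,\big)^2\ \longrightarrow\ 1-D_0 .$$
Hence $\sigma(\mathcal E')\le e^{o(d)}((1-D_0)/d)^d$, uniformly in $\mathcal E$. By (6) and Lemma 5,
$$\Omega_d(D)^{1/d}\le(1+o(1))\,\frac{1-D_0}{dD_0^2}.$$
This completes the proof of Theorem 1. ∎

### 4.3 Weakening the Premises: Projective Measurements

The definition of an OM demands responses to all POVMs, and one might suspect this premise of doing the work. Let $\Omega_d^{\rm pr}\ge\Omega_d$ be the optimal overlap when only measurements in orthonormal bases of $\mathbb C^d$ must be reproduced.

**Theorem 2.** *For $d\ge2$,*
$$\Omega_d^{\rm pr}(D)\le\Big(\frac8{(d-1)D^2}\Big)^{d-1}.$$
*If $dD\to\tau<\infty$, then $\limsup\Omega_d^{\rm pr}(D)\le\operatorname{erfc}(\tau/\sqrt{32})$.*

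The threshold therefore remains $1/d$, and for fixed $D$ we still have $\ln\Omega_d^{\rm pr}(D)=-d\ln d+O(d)$.

*Proof.* Let $S$ be a finite nonempty set that no basis antidistinguishes. Fix $\chi\in S$ and put $\ell=\lfloor d/2\rfloor$. We claim that for any orthonormal $e_1,\dots,e_\ell\perp\chi$ and any $\psi_1,\dots,\psi_\ell\in S$, the numbers $z_k=\langle e_k|\psi_k\rangle$ satisfy
$$\zeta^2:=\sum_k|z_k|^2<4 .$$

Suppose that $\zeta\ge2$. Discard the indices with $z_k=0$, which only reduces $\ell$. Let $a\in\mathbb C^\ell$ be the unit vector with $a_k=|z_k|/\zeta$. For $t\in\mathbb C^\ell$, define maps $\mathbb C^d\to\mathbb C^\ell$ by
$$L_tv=(t_k\langle e_k|v\rangle)_k,\qquad G=|a\rangle\langle\chi|+(1-|a\rangle\langle a|)L_t .$$
The conditions $(G\psi_k)_k=0$ read
$$t_k=\frac{a_k}{z_k}\big(\langle a|L_t\psi_k\rangle-\langle\chi|\psi_k\rangle\big).$$
Since $|a_k/z_k|\le1/2$ and $\|L_t\|=\|t\|_\infty$, the right side is a contraction of $\{\|t\|_\infty\le1\}$ into itself. At its fixed point, $GG^\dagger\le1$ and $G\chi=a$.

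Let $G_0$ be the restriction of $G$ to $V=\operatorname{span}(\chi,\psi_1,\dots,\psi_\ell)$. The positive operator $1-G_0G_0^\dagger$ annihilates $a$. Its rank is therefore at most $\ell-1\le d-\ell-1\le\dim V^\perp$. We can thus redefine $G$ on $V^\perp$ so that $GG^\dagger=1$.

The rows of $G$ now give orthonormal vectors $u_k\perp\psi_k$ whose span contains $\chi$. Any basis extending them antidistinguishes $S$. This contradiction proves the claim.

Averaging the claim over random frames shows that $\max_{\psi\in S}|\langle e|\psi\rangle|$ has mean at most $2/\sqrt\ell$ over unit vectors $e\perp\chi$. For $S^\epsilon$ the mean is at most $2/\sqrt\ell+2\epsilon$.

Urysohn's inequality [18] says that a compact set in Euclidean space has at most the volume of a ball whose radius is the spherical mean of its support function. We apply it in $\chi^\perp$. With the phase fixed by $\langle\chi|\psi\rangle\ge0$, the component of a $\sigma$-random state in $\chi^\perp$ is uniform in the unit ball. So
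$$\sigma(S^\epsilon)\le(2/\sqrt\ell+2\epsilon)^{2n},$$
whose limit as $\epsilon\to0$ is at most $(8/n)^n$.

Lemma 3 holds equally for bases. Lemma 5 therefore holds for $\Omega_d^{\rm pr}$, with $C$ ranging over sets of measure at most $v$, for any $v>(8/n)^n$. The proofs of (1) and (5) used only the measure of $C$. They go through with the right side of (4) multiplied by $\sqrt8$. ∎

### 4.4 The Qutrit

Large dimensions are not needed to make the *ratio* $\omega/\omega_Q$ vanish. Branciard's argument [10] uses states at a single distance from a reference state, and it succeeds for $d\ge4$. In dimension three we use many distances at once, and show that a given $\lambda$ can contribute substantially to only a few of them.

**Theorem 3.** *In any model reproducing the basis measurements on a qutrit, every state $\psi$ has non-orthogonal partners $\phi$ for which $\omega(\psi,\phi)/\omega_Q(\psi,\phi)$ is arbitrarily small.*

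*Proof.* We use the criterion of Caves, Fuchs and Schack [19]. Three states whose inner products have squared moduli $x,y,z$ are antidistinguished by a basis if $x+y+z+2\sqrt{xyz}<1$. Equivalently,
$$\sqrt z+\sqrt{xy}<\sqrt{(1-x)(1-y)} .$$

For a unit vector $\eta\perp\psi$ and $0<t\le1/2$, put $\phi(t,\eta)=(t\psi+\eta)/\sqrt{1+t^2}$. The criterion holds for the triple $\psi,\phi(t,\eta),\phi(t',\eta')$ whenever $|\langle\eta|\eta'\rangle|<1-2tt'$. So if no basis antidistinguishes the triple, then
$$\delta(\eta,\eta')^2\le4tt'. \tag{7}$$

Fix $J$, and let $t_j=2^{-j}$ for $1\le j\le J$. On the Bloch sphere of $\psi^\perp$, a cap $\{\delta^2\le r\}$ has normalized area $r$. Using a sufficiently fine equal-area partition, choose finitely many $\eta_i$ such that every such cap contains at most a fraction $r+4^{-J}$ of them. Put $\phi_{ji}=\phi(t_j,\eta_i)$.

Let $f$ and $f_{ji}$ be the densities for $\psi$ and $\phi_{ji}$. Let $N_j(\lambda)$ be the fraction of indices $i$ with $f_{ji}(\lambda)>0$. Consider $\lambda$ with $f(\lambda)>0$, outside the null set of Lemma 3. If the $N_j(\lambda)$ are not all zero, let $j_*$ be the largest index with $N_{j_*}(\lambda)>0$.

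Apply (7) with one fixed state $\phi_{j_*i}$ whose density is positive at $\lambda$. For $j\le j_*$ this gives
$$N_j(\lambda)\le4t_jt_{j_*}+4^{-J}\le5t_jt_{j_*}.$$
Hence
$$\sum_j\frac{N_j(\lambda)}{t_j^2}\le5\sum_{j\le j_*}\frac{t_{j_*}}{t_j}\le10 .$$

Now $\omega(\psi,\phi_{ji})\le\mu_\psi(f_{ji}>0)$, while $\omega_Q(\psi,\phi_{ji})=1-(1+t_j^2)^{-1/2}\ge\frac25t_j^2$. Integrating against $\mu_\psi$ shows that the mean of $\omega/\omega_Q$ over all the $\phi_{ji}$ is at most $25/J$. ∎

## 5. Discussion: What Remains of an Einsteinian View?

Consider the vacuum ontic states first. A single photon in $d$ paths is a $d$-dimensional system, and beam splitters and phase shifters suffice to measure it in any basis [20]. Our space $\Lambda$ is arbitrary, so it may contain whatever variables one wishes to attach to empty paths. Such variables can give a local account of two-path interference [21]. By Theorem 2, however, they cannot sustain appreciable overlaps once all multi-path interferometers are to be reproduced. This conclusion does not depend on how one resolves Boge's dilemma about the nature of the vacuum.

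With transformations included, the bounds apply to each individual pair. Suppose, as in [12], that each pure state has a single distribution and that channels are represented by stochastic maps. Any pair of pure states can be sent by a channel to any closer pair, and stochastic maps cannot decrease overlap. Thus
$$\omega(\psi,\phi)\le\Omega_d(\delta(\psi,\phi))$$
for every distinct non-orthogonal pair, using channels on the $d$-dimensional system alone. The two states in Hardy's interferometer argument have $\delta^2=1/2$. Embedded in ten paths, they have overlap at most $5^{-9}<10^{-6}$ by (1). The toy model assigns them $1/2$.

The ellipsoid lemma also limits how economical true states can be. Suppose a qudit is simulated exactly by shared randomness and a one-way message from a finite alphabet, whose size may depend on the randomness. Apply Lemmas 3 and 4 to a sequence of ever finer finite nets. By (Vol.), the alphabet almost surely has at least $d^{d-1}$ letters. The $O(d\log d)$-bit protocol of Castellano, Sekatski and Brunner [16] is therefore optimal in order. Lower bounds of this order were previously derived from unproven hypotheses [22, 23].

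The results have three limits.

1. The upper bounds treat the zero probabilities of QM as exact. Mixing each preparation with weight $\epsilon$ of one fixed true state changes no probability by more than $\epsilon$, and it gives every pair overlap at least $\epsilon$. Overlap bounds below the experimental error therefore cannot be tested, and the noise-tolerant inequalities of [12] remain the appropriate tool for experiments.
2. We have not found the exact crossover function in Theorem 1(a), nor the sharp constants for projective measurements.
3. The tube model shows what is mathematically possible. It is unitarily covariant, but it has a component that records $\psi$, and we make no claim that it is local or physically plausible.

## 6. Conclusions

Without the premises of PBR and Hardy, ψ-epistemic models exist, but the overlap they can offer is now known asymptotically. The quantum states compatible with one true state are confined to an ellipsoid of measure at most $d^{-(d-1)}$. As a result, substantial overlap can be guaranteed up to distances of order $1/d$ and no further. At a fixed distance $D$ the optimum is $[(1-D+o(1))/(dD^2)]^d$, and the tube model attains it. Even for a qutrit, no model accounts for a fixed fraction of the quantum overlap of all pairs.

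For a register of $k$ qubits, the critical distance is $2^{-k}$, and the overlap at fixed distance is doubly exponentially small in $k$. Within the ontological models framework, ignorance of the true state therefore explains almost none of the indistinguishability of typical non-orthogonal states of a large system.

## References

[1] F. Boge, *ψ-Epistemic Models, Einsteinian Intuitions, and No-Gos*, arXiv preprint (March 2016).

[2] N. Harrigan, R. W. Spekkens, Found. Phys. 40, 125 (2010).

[3] R. W. Spekkens, Phys. Rev. A 75, 032110 (2007).

[4] M. F. Pusey, J. Barrett, T. Rudolph, Nature Phys. 8, 475 (2012).

[5] L. Hardy, Int. J. Mod. Phys. B 27, 1345012 (2013).

[6] P. G. Lewis, D. Jennings, J. Barrett, T. Rudolph, Phys. Rev. Lett. 109, 150404 (2012).

[7] S. Aaronson, A. Bouland, L. Chua, G. Lowther, Phys. Rev. A 88, 032111 (2013).

[8] J. Barrett, E. G. Cavalcanti, R. Lal, O. J. E. Maroney, Phys. Rev. Lett. 112, 250403 (2014).

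[9] M. S. Leifer, Phys. Rev. Lett. 112, 160404 (2014).

[10] C. Branciard, Phys. Rev. Lett. 113, 020409 (2014).

[11] J.-M. A. Allen, arXiv:1501.05969.

[12] D. Saha, S. Ray, S. Manna, M. Leifer, arXiv:2612.34376.

[13] M. K. Patra, S. Pironio, S. Massar, arXiv:1211.1179.

[14] S. Bandyopadhyay, R. Jain, J. Oppenheim, C. Perry, Phys. Rev. A 89, 022336 (2014).

[15] N. Johnston, V. Russo, J. Sikora, Quantum 9, 1622 (2025).

[16] R. Castellano, P. Sekatski, N. Brunner, arXiv:2610.19060.

[17] A. Baernstein II, B. A. Taylor, Duke Math. J. 43, 245 (1976).

[18] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press (2014).

[19] C. M. Caves, C. A. Fuchs, R. Schack, Phys. Rev. A 66, 062111 (2002).

[20] M. Reck, A. Zeilinger, H. J. Bernstein, P. Bertani, Phys. Rev. Lett. 73, 58 (1994).

[21] L. Catani, M. Leifer, D. Schmid, R. W. Spekkens, Quantum 7, 1119 (2023).

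[22] A. Montina, S. Wolf, arXiv:1402.6299.

[23] V. Havlíček, J. Barrett, Phys. Rev. Research 2, 013326 (2020).
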